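\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Q}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\subjclass[2020]{Primary 42B20, 11L07; Secondary 43A70, 11D79}
\title[A second derivative test in $n$ variables]{A Second Derivative Test in
$n$ Variables for the $p$-Adic and Real Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Van der Corput lemma, $p$-adic, oscillatory integrals, discriminant}

\begin{abstract}
We bound $p$-adic and real oscillatory integrals with a polynomial phase in $n$
variables by $|\la|^{-n/2}|\D|^{-1/4}$, where $\D$ is a discriminant of the
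gradient. The exponent $1/4$ is sharp in every dimension, and the $p$-adic
constant is independent of $p$.
\end{abstract}

\maketitle

\section{Introduction}

The second derivative test of J.G. van der Corput \cite{van} makes stationary
phase uniform in one variable.

\begin{lem}\label{vd}
Suppose that $f:(a,b)\to\R$ satisfies $|f''|\ge\kappa>0$. Then for $\la>0$,
$$\Big|\int_a^b e^{i\la f(x)}\,dx\Big|\le C(\la\kappa)^{-1/2}.$$
\end{lem}

K. Rogers \cite{ro} proved a $p$-adic van der Corput lemma for polynomials in one
variable, and drew attention to how incomplete the theory is in higher
dimensions (see \cite{ca}). We will prove a second derivative test for
polynomials in any number of variables, over both $\Q$ and $\R$.

Let $f$ have degree $d\ge2$ in $n$ variables, and let $J$ be its Hessian
determinant. Let $R$ be the resultant of the partial derivatives of the leading
form of $f$. When $R\ne0$, there are $(d-1)^n$ critical points $c$ over the
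algebraic closure, counted with multiplicity, and we put
$$D=\prod_c J(c),\qquad \D=R^aD.$$
Here $a$ is an integer, depending only on $n$ and $d$, that is fixed in
Section~\ref{padic}. The discriminant $\D$ is a polynomial in the coefficients of
$f$, with integer coefficients. Stationary phase gives decay of order
$|\la|^{-n/2}$ whenever $\D\neq0$, and the problem is to control the constant as
critical points collide.

\begin{thm}\label{main}
Suppose that $\D\ne0$.
\begin{enumerate}
\item[(a)] If $f$ has coefficients in $\Zp$, then for all $\la\in\Q^\times$,
$$\Big|\int_{\Zp^n}\chi(\la f(x))\,dx\Big|\le \frac{C}{|\la|^{n/2}|\D|^{1/4}},$$
where $C$ depends only on $n$ and $d$.
\item[(b)] If $f$ has coefficients in $[-1,1]$, and $\psi$ is smooth and
supported in the unit ball, then for all $\la>0$,
$$\Big|\int_{\R^n}e^{i\la f(x)}\psi(x)\,dx\Big|\le \frac{C}{\la^{n/2}|\D|^{1/4}},$$
where $C$ depends only on $n$, $d$ and $\psi$.
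\end{enumerate}
\end{thm}

No assumption is made on the way in which the critical points degenerate. The
exponent $1/4$ cannot be lowered. For $f(x)=x^3-3p^{2b}x$, $p>3$ and
$\la=p^{-3b}$, the integral in (a) equals $p^{-b}=|\la|^{-1/2}|\D|^{-1/4}$. For
any $n$ and any $d\ge3$, let $f_0$ be $x_2^2+\dots+x_n^2$ plus generic forms of
degrees $3,\dots,d$. Its only degenerate critical point is a fold at the origin.
For $f=f_0+\tau x_1$ we have $|\D|\approx|\tau|$ as $\tau\to0$, and the usual
Airy scaling gives integrals of size $|\la|^{-n/2+1/6}$ with
$|\la|\approx|\tau|^{-3/2}$.

In one variable, R.A. Smith \cite{sm} bounded complete sums in terms of the
discriminant of $f'$. Sharp bounds in terms of the roots of $f'$ are due to J.H.
Loxton and R.C. Vaughan \cite{lv} and, over $\R$, to D.H. Phong and E.M. Stein
\cite{ps}. In several real variables, uniform estimates near simple singularities
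go back to J.J. Duistermaat \cite{du} and Y. Colin de Verdi\`ere \cite{cv}, and
use normal forms. The closest arithmetic results are those of Loxton and Smith
\cite{ls} and Loxton \cite{lo}. They lose a power, growing with $n$, of the least
positive integer in the ideal generated by $\nabla f$ and $J$. That integer can
be much smaller than $\D$ for very degenerate $f$, so Theorem~\ref{main} does not
contain their estimates. We also obtain a sharp bound for the number of solutions
of $n$ congruences in $n$ variables (Corollary~\ref{count}).

The theorem is empty when $\D=0$. It does not settle the conjecture of \cite{cn}
on the worst rate of decay, or the problems of \cite{ca} for general smooth
phases. Our proof gives no explicit value for $a$, although this does not matter
when $|R|$ is bounded below.

\section{Notation}\label{notation}

We write $|x|=p^{-v(x)}$ on $\overline{\mathbb{Q}}_p$, and $v$ of a vector is the
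least valuation of its entries. The character $\chi$ of $\Q$ is the standard one,
with kernel $\Zp$, and $\Zp$ has measure one. Implied constants depend only on
$n$, $d$ and, over $\R$, on $\psi$.

Let $g=(g_1,\dots,g_n)$ be polynomials of degree at most $d-1$, with Jacobian
matrix $H$ and $J=\det H$. Let $R$ be the resultant of their homogeneous parts of
degree $d-1$, and let $D$ be the product of $J$ over the zeros of $g$. We always
assume that $RD\ne0$. By Poisson's formula, $R^{n(d-2)}D$ is a polynomial over
$\mathbb{Z}$ in the coefficients of $g$. In Theorem~\ref{main}, $g=\nabla f$.

Suppose that $g$ has coefficients in a valuation ring $O$, and that $x\in O^n$.
The valuations of the elementary divisors of $H(x)$ are denoted by
$$\de_1(x)\ge\dots\ge\de_n(x),$$
and we put $\de_2=0$ if $n=1$. Changing $H(x)$ by a matrix of valuation at least
$\rho$ does not change $\min\{\de_i,\rho\}$. Integral translations, and the
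action of $GL_n(O)$ on $x$ or on $g$, preserve $v(R)$ and $v(D)$. A \emph{box}
with weights $w_1,\dots,w_n\ge0$ is given by $v(x_i)\ge w_i$ in some such system
of coordinates. Its Gauss valuation is
$$V\Big(\sum_\alpha a_\alpha x^\alpha\Big)=\min_\alpha\,\{v(a_\alpha)+\alpha\cdot w\}.$$
Differentiating, we see that
\begin{equation}\label{jac}
V(g)\ge M\quad\Longrightarrow\quad V(J)\ge\sum_i(M-w_i).
\end{equation}
In coordinates that are centred at $x$ and diagonalise $H(x)$, Taylor's formula
gives
\begin{equation}\label{box}
v(g(x))\ge M,\quad w_i\ge\max\{M/2,\,M-\de_i(x)\}\quad\Longrightarrow\quad V(g)\ge M.
\end{equation}

We use three standard facts. First, by B\'ezout's theorem and a change of
variables, a polynomial map $G$ of $\Q^k$ or $\R^k$ of degree at most $d-1$
satisfies
\begin{equation}\label{bez}
\int_{G^{-1}(Y)}|\det G'|\le(d-1)^k|Y|.
\end{equation}
After freezing one variable, this applies also to the minors of $H$ of order
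$n-1$.

Second, the average of $|J|$ over the $\Q$-points of a box with integer weights
is $\gtrsim p^{-V(J)}$. For large $p$ this follows by counting zeros modulo $p$,
and for the remaining $p$ by equivalence of norms. Similarly, its average over a
real convex body is comparable to its supremum there.

Third, a non-archimedean power series $F$ with finitely many zeros $c_i$ in an
open disc equals $u(t)\prod(t-c_i)$ there, with $|u|$ constant. If $c$ is a zero
nearest to $t$, it follows that
\begin{equation}\label{near}
|F(t)|\ge|F'(c)|\,|t-c|.
\end{equation}

\section{Lower Bounds for the Order of the Discriminant}

The following proposition says that a large region on which $g$ is small forces
the discriminant to be small. It will serve for both parts of
Theorem~\ref{main}, so we allow valuations of any rank.

\begin{prop}\label{alg}
There is an integer $a_0\ge n(d-2)$, depending only on $n$ and $d$, with the
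following property. Let $g$ have coefficients in the valuation ring $O$ of an
algebraically closed valued field of characteristic zero, and put
$\Delta=v(R^{a_0}D)$.
\begin{enumerate}
\item[(i)] If $c\in O^n$ and $g(c)=0$, then $\Delta\ge2v(J(c))$.
\item[(ii)] Suppose that $V(g)\ge M$ on a box whose weights are at most $M$, and
that $r$ of the weights are at most $M/2$. Then $\Delta\ge2^rV(J)$.
\item[(iii)] Suppose that $x\in O^n$, that $v(g(x))\ge M\ge2\de_2(x)$, and that
every zero $c$ of $g$ satisfies $v(c-x)\le\de_2(x)$. Then
$$\Delta\ge4\big(M+\de_3(x)+\dots+\de_n(x)\big).$$
\end{enumerate}
\end{prop}

We begin with a multiplicity estimate on curved boxes. The idea of bounding a
multiplicity by counting the initial monomials of powers of an ideal is familiar
from \cite{fem}.

\begin{lem}\label{mult}
Let $O$ be a complete discrete valuation ring, and suppose that $v(R)=0$. Let
$w_1,\dots,w_n>0$ be real. Let $y(t)$ be a vector of $n-1$ power series that
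converge, with Gauss valuation at least zero, on $v(t)\ge w_1$. For $P\in O[x]$,
let $V(P)$ be the Gauss valuation of $P(t,y(t)+z)$, where $t,z_2,\dots,z_n$ have
weights $w_1,\dots,w_n$. If $V(g)\ge M>0$, then
$$v(D)\ge V(J)\prod_{i=1}^n\frac{M}{w_i},\qquad V(J)\ge\sum_{i=1}^n(M-w_i).$$
\end{lem}

\begin{proof}
The second inequality is \eqref{jac}, as the substitution has Jacobian one. For
the first, give the uniformiser valuation one, and suppose that $N=V(J)>0$. As $R$
is a unit, $O[x]/(g)$ is free of rank $(d-1)^n$ over $O$. So $O[x]/(g,J)$ has
length $v(D)$. At each maximal ideal that contains them, $g_1,\dots,g_n,J$ are a
system of parameters of a regular local ring of dimension $n+1$. Hence, for
$\mathfrak a=(g_1^{b},\dots,g_n^{b},J^{b'})$,
$$\operatorname{length}O[x]/\mathfrak a^s=\binom{s+n}{n+1}b^nb'\,v(D).$$

Order the monomials lexicographically, with $x_1$ the least significant variable.
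If $P$ has leading term $a_\alpha x^\alpha$, then $a_\alpha$ is also the
coefficient of $t^{\alpha_1}z_2^{\alpha_2}\cdots z_n^{\alpha_n}$ in
$P(t,y(t)+z)$. Thus $V(P)\le v(a_\alpha)+\alpha\cdot w$. Every
$P\in\mathfrak a^s$ has $V(P)\ge sL$, where $L=\min\{bM,b'N\}$. Adding up the
colengths of the ideals of leading coefficients,
$$\operatorname{length}O[x]/\mathfrak a^s\ge\sum_\alpha\max\{sL-\alpha\cdot w,0\}
\sim\frac{(sL)^{n+1}}{(n+1)!\,w_1\cdots w_n}$$
as $s\to\infty$. Therefore $b^nb'\,v(D)\ge L^{n+1}/(w_1\cdots w_n)$, and we let
$b/b'$ tend to $N/M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{alg}]
Part (i) follows from (ii), \eqref{jac} and \eqref{box}, on taking
$M=2\de_1(c)$ and $w_i=M-\de_i(c)$. We prove (ii) and (iii) first when $v(R)=0$
and all the data lie in a complete discretely valued field.

Consider (ii). If $M>0$, then no weight is zero, because the reduction of $g$
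cannot vanish on a line. So Lemma~\ref{mult} applies with $y=0$. If $M=0$, then
each of the $(d-1)^n$ zeros is integral and contributes at least $V(J)$ to $v(D)$.
This suffices if $d\ge3$, and if $d=2$ then $J$ is a unit.

Consider (iii), and write $\de=\de_2(x)$. We may take $x=0$ and $H(0)$ diagonal.
If $M=0$ there is nothing to prove, so let $M>0$. As $O[x]/(g)$ is finite and
free, the zero of the reduction of $g$ at the origin lifts to a zero $c$ with
$v(c)>0$. Hence $\de>0$, and in particular $n\ge2$. If $M=2\de$, we apply (ii) and
\eqref{jac} with $w_1=\de$ and $w_i=M-\de_i$ for $i\ge2$.

Now let $M>2\de$, and write the variables as $(t,y)$. The equations
$g_2=\dots=g_n=0$ have the form
$$y_i=-H_{ii}(0)^{-1}\big(g_i(0)+\text{terms of degree at least two}\big).$$
For $\de<w\le M-\de$, the right hand side is a contraction on the power series in
$t$ that have Gauss valuation at least $w$ on $v(t)\ge w$. We obtain a solution
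$y(t)$ on the open disc $v(t)>\de$, with $v(y(0))\ge M-\de$. By hypothesis
$g_1(t,y(t))$ has no zero on this disc. Its valuation is therefore constant, and
is at least $M$, as we see by putting $t=0$.

Take $w_1=w$ and $w_i=M-\de_i$ for $i\ge2$. Along the curve, $\partial_ig$ has
Gauss valuation at least $\de_i$ for $i\ge2$, and also $2w_i\ge M$. Expanding in
$z$, we find that $V(g)\ge M$ in the sense of Lemma~\ref{mult}. Hence
$$v(D)\ge\frac{M^2}{w(M-\de)}\,(M-w+\de_2+\dots+\de_n).$$
We let $w$ decrease to $\de$ and use $M^2\ge4\de(M-\de)$ to obtain (iii).

Thus (ii) and (iii) hold, when $v(R)=0$, over the algebraic closures of $\Q$ and
$\mathbb{C}((t))$. For fixed $n$ and $d$ these are first order statements. The
theory of algebraically closed, nontrivially valued fields of given
characteristic and residue characteristic is complete \cite{rob}. So they hold,
when $v(R)=0$, in all such fields of characteristic zero.

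Finally, suppose that no $a_0$ works. An ultraproduct of counterexamples gives
data satisfying the hypotheses of (ii) or (iii), for which the right hand side of
the conclusion exceeds $v(D)+kv(R)$ for every integer $k$. Divide the value group
by the convex subgroup generated by $v(R)$. The hypotheses are non-strict
inequalities, so they persist. For the new valuation $R$ is a unit, and the right
hand side still exceeds $v(D)$ strictly. In particular the new valuation is
nontrivial, and we have a contradiction.
\end{proof}

\section{$p$-Adic van der Corput Lemmas in Several Variables}\label{padic}

We fix $a=a_0+10n$, and from now on $\Delta=v(\D)$. Proposition~\ref{alg} remains
true for this $\Delta$, with $10n$ to spare when $p$ divides $R$. We first record
an arithmetic consequence of Theorem~\ref{main}(a), which follows from the
Chinese remainder theorem and the trivial bound. As usual, $\omega(q)$ is the
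number of prime factors of $q$.

\begin{cor}
If $f$ has integer coefficients, then for every positive integer $q$,
$$\Big|\sum_{x\bmod q}e^{2\pi if(x)/q}\Big|\le C^{\omega(q)}q^{n/2}\gcd(\D,q^{2n})^{1/4}.$$
\end{cor}

The proof of the theorem begins with a count. Let $g$ have coefficients in $\Zp$.
On a coset of $p^{\lceil M/2\rceil}\Zp^n$, the congruence $g\equiv0\bmod p^M$ is
linear. Its solutions in the coset, if there are any, form a box with weights
$$w_i=\max\{\lceil M/2\rceil,\,M-\de_i\},$$
and $V(g)\ge M$ on this box by \eqref{box}. We call these the \emph{solution
boxes} modulo $p^M$.

\begin{lem}\label{boxes}
The solution boxes on which $V(J)\le N$ contain $O(p^N)$ solutions modulo $p^M$
in total. In particular, $g\equiv0\bmod p^{2\kappa}$ has $O(p^{\Delta/4})$
solutions with $\de_2\ge\kappa$.
\end{lem}

\begin{proof}
The boxes are disjoint, and the average of $|J|$ on each is $\gtrsim p^{-N}$. By
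\eqref{bez}, their total measure is $O(p^{N-nM})$. For the last statement we apply
Proposition~\ref{alg}(ii) with $r=2$.
\end{proof}

This already gives the analogue, for systems, of the bounds of M.N. Huxley
\cite{hu} and C.L. Stewart \cite{st} for one congruence. The example
$x^2\equiv p^{2b}\bmod p^{2b}$ shows that the exponent is sharp.

\begin{cor}\label{count}
For every $M\ge1$, the system $g\equiv0\bmod p^M$ has $O(|\D|^{-1/2})$ solutions.
\end{cor}

\begin{proof}
On a solution box with $\de_1<M/2$, Hensel's lemma gives a zero of $g$ with the
same elementary divisors, so $V(J)\le\Delta/2$ by Proposition~\ref{alg}(i). If $M$
is even, the other boxes satisfy the same bound by Proposition~\ref{alg}(ii), and
Lemma~\ref{boxes} applies.

Let $M$ be odd. If $p$ divides $R$, we pass to $M-1$ at the cost of a factor
$p^n$, which is absorbed by the choice of $a$. Otherwise $g$ has at most
$(d-1)^n$ zeros modulo $p$, so we may suppose that $M\ge3$. If $\de_1>M/2$ and
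$\de_2\ge1$, then
$$\prod_i\frac{M}{w_i}\ge\frac{2M}{M+1}\cdot\frac{M}{M-1}>2,$$
and $V(J)\le\Delta/2$ by Lemma~\ref{mult}.

There remain the residue classes modulo $p$ with $\de_2=0$. After linear changes,
we can solve $g_2=\dots=g_n=0$ on such a class as $y=y(t)$. The solutions then
correspond to those of $F(t)\equiv0\bmod p^M$, where $F(t)=g_1(t,y(t))$. As $R$ is
a unit, $F$ has between $1$ and $(d-1)^n$ zeros in the open unit disc, and
$|F'|=|J|$ at each of them. We conclude by \eqref{near} and
Proposition~\ref{alg}(i).
\end{proof}

Now let $g=\nabla f$, and write $I(X)=\int_X\chi(f(x)/p^m)\,dx$. The next lemma
is the usual $p$-adic stationary phase (compare \cite{df}).

\begin{lem}\label{stat}
Let $X=x_0+p^k\Zp^n$.
\begin{enumerate}
\item[(a)] If $k=\lceil m/2\rceil$, then $I(X)=0$ unless
$v(g)\ge\lfloor m/2\rfloor$ on $X$.
\item[(b)] Let $p$ be odd, $m/3\le k\le m/2$, and
$\sigma=\sum_i\min\{\de_i(x_0),m-2k\}$. Then $I(X)=0$ unless
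$g\equiv0\bmod p^{m-k}$ has a solution in $X$. In that case it has $p^\sigma$
solutions in $X$, and $|I(X)|=p^{-nm/2+\sigma/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) the phase is linear on $X$. In (b) it is quadratic. Put $h=m-2k$ and
$Y=\{y\in\Zp^n:H(x_0)y\equiv0\bmod p^h\}$, so that $|Y|=p^{\sigma-nh}$. Squaring,
$$|I(X)|^2=p^{-2kn}\int_Y\chi\big(g(x_0)\cdot y/p^{m-k}\big)\,dy.$$
The integral is $|Y|$ if $g(x_0)+p^kH(x_0)y\equiv0\bmod p^{m-k}$ is soluble, and
is zero otherwise. As $2k\ge m-k$, this congruence is the same as
$g(x_0+p^ky)\equiv0\bmod p^{m-k}$.
\end{proof}

We also need a form of the Loxton--Vaughan estimate for power series. Put $e=0$
if $p$ is odd, and $e=2$ if $p=2$. For a ball $b\subset\Q$ of radius $r$, let
$b^*\subset\overline{\mathbb{Q}}_p$ be the concentric open disc of radius
$p^{e+1}r$.

\begin{lem}\label{one}
Let $\phi$ be a power series over $\Q$ that converges on $b^*$. Suppose that
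$\phi'$ has $\nu$ zeros there, all of them simple.
\begin{enumerate}
\item[(a)] If $\nu=0$, then $\int_b\chi(\phi)=0$ unless $r|\phi'|\le1$ on $b^*$.
\item[(b)] If $\nu\ge1$, then
$|\int_b\chi(\phi)|\le C_\nu\sum_c|\phi''(c)|^{-1/2}$, where $c$ runs over the
zeros.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $\phi=\sum a_it^i$ about the centre of $b$. As $\phi'$ has no zeros, we
have $|\phi'|=|a_1|$ on $b^*$, and $|ia_i|(p^{e+1}r)^{i-1}\le|a_1|$. Hence
$|a_i|r^{i-1}<|a_1|$ for $i\ge2$. So $\phi/a_1$ maps $b$ isometrically onto a ball
of radius $r$, and the integral vanishes if $r|a_1|>1$.

(b) Partition $b$, apart from the zeros, into the maximal balls $b'$ for which
$(b')^*$ contains no zero. Suppose that $b'$ has radius $r'$ and contributes to
the integral. If $t\in b'$ and $c$ is a nearest zero, then $|t-c|<p^{e+2}r'$, and
$r'|\phi'(t)|\le1$ by (a). By \eqref{near}, $|\phi''(c)||t-c|^2\le p^{e+2}$. This
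proves (b) with the constant $p^{(e+2)/2}$, which suffices when $p\le\nu+2$.

Let $p>\nu+2$. For a ball $b'\subset b$ of radius $r'$, let $\Lambda(b')$ be $r'$
times the Gauss norm of $\phi'$ on $b'$. This is an integer power of $p$. Starting
from $b$, we split any ball with $\Lambda\ge p^2$ into $p$ balls $b''$. If
$(b'')^*$ contains no zero, then $|\phi'|$ equals $\Lambda(b')/r'$ on it, so $b''$
contributes nothing by (a), and we discard it. As $\Lambda$ decreases at each
step, we are left with at most $\nu$ balls $b'$. Each has $\Lambda(b')\le p$ and a
zero in $(b')^*$. For a zero $c$ nearest to $b'$, the factorisation of $\phi'$
gives
$$(r')^2|\phi''(c)|\le\Lambda(b').$$
If $\Lambda(b')\le1$, the trivial bound is now enough.

If $\Lambda(b')=p$, rescale $b'$ to $\Zp$. Then $\phi$ is a constant plus
$P(s)/p$, where $P(0)=0$ and $P'=\sum\beta_is^i$ has Gauss norm one. As $P'$ has
at most $\nu$ zeros in $|s|<p$, we have $|\beta_i|\le p^{\nu-i}$ for $i>\nu$.
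Since $p>\nu+2$, the series $P$ is integral, and its reduction is nonconstant of
degree at most $\nu+1$. By Weil's bound, $b'$ contributes at most
$\nu p^{-1/2}r'\le\nu|\phi''(c)|^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
We may suppose that $\la=p^{-m}$ with $m\ge1$, and we must show that
\begin{equation}\label{goal}
|I(\Zp^n)|\lesssim p^{-nm/2+\Delta/4}.
\end{equation}
The trivial bound gives this if $p\le d$ and $m\le15$, or if $p$ divides $R$ and
$m\le5$. Let $p>d$ and $p\nmid R$. If $m=1$, then \eqref{goal} follows from
Deligne's bound $|I|\le(d-1)^np^{-n/2}$ \cite[Th\'eor\`eme 8.4]{de}. If $m=2$, it
follows from Lemma~\ref{stat}(a), as $g$ has at most $(d-1)^n$ zeros modulo $p$.
So we assume that $m\ge3$, that $m\ge16$ if $p=2$, and that $p\nmid R$ if $m=5$.
Put
$$\kappa=\lceil m/4\rceil\ \text{ if $p$ is odd},\qquad
\kappa=\lfloor m/4\rfloor-3\ \text{ if }p=2.$$

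First consider $U=\{x:\de_2(x)\ge\kappa\}$, which is a union of cosets modulo
$p^\kappa$. If $p$ is odd and $m\ne5$, then $m/4\le\kappa\le m/3$, and we may take
$k=m-2\kappa$ in Lemma~\ref{stat}(b). Thus $p^{nm/2}|I(U)|$ is at most the number
of solutions of $g\equiv0\bmod p^{2\kappa}$ in $U$. If $p=2$, then
Lemma~\ref{stat}(a) gives the same up to a constant. By Lemma~\ref{boxes}, $I(U)$
satisfies \eqref{goal}.

If $m=5$, we take $k=2$. Consider one of the $O(1)$ residue classes modulo $p$
that contribute to $I(U)$, and let $\sigma$ be the corank of $H$ modulo $p$ on it.
The class contains at most $p^\sigma$ solutions modulo $p^2$, so it contributes at
most $p^{-nm/2+3\sigma/2}$. It also contains a solution modulo $p^3$ at which
$r\ge2$ of the $\de_i$ are at least $2$. By \eqref{box} and Lemma~\ref{mult}, with
$M=3$ and $w_i=\max\{3/2,3-\de_i\}$,
$$\Delta\ge2^r(3/2)^{\sigma-r}(\sigma+r/2)\ge6\sigma.$$
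So $I(U)$ satisfies \eqref{goal} in this case too.

Now let $\de_2(x)<\kappa$. We say that $x$ has \emph{type one} if
$\de_1>\de_2+e$, and then we put $\de=\de_2$. Otherwise $x$ has \emph{type zero},
and we put $\de=\de_1$. Let $\rho=\de+e+1$ and $B=x+p^\rho\Zp^n$. The type, $\de$
and $\de_2,\dots,\de_n$ are constant on $B$, so these balls partition the
complement of $U$. We keep only those with $I(B)\ne0$. Each of them contains a
point with $v(g)\ge\de+\rho$. For odd $p$ this follows from Lemma~\ref{stat}(b)
with $k=\lceil m/3\rceil$, as $\rho\le k$ and $m-k\ge2\kappa-1$. For $p=2$ it
follows from Lemma~\ref{stat}(a). We take this point as the origin.

Let $B$ have type one. We choose integral linear coordinates $(t,y)$ in which
$H(0)\equiv0\oplus H'\bmod p^\rho$, where $H'=\nabla_y^2f(0)$. The elementary
divisors of $H'$ have valuations $\de_2,\dots,\de_n$, and we put
$j=\de_2+\dots+\de_n$. Let $B^*$ be the open polydisc $v(t),v(y)>\de$ in
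$\overline{\mathbb{Q}}_p^n$. As in the proof of Proposition~\ref{alg}, contraction
shows that the solutions of $\nabla_yf=0$ in $B^*$ form an analytic curve
$y=y(t)$, and that $(t,y(t))\in B$ for $t\in p^\rho\Zp$. Put
$\phi(t)=f(t,y(t))$. Then the zeros of $\phi'$ correspond to the zeros of $g$ in
$B^*$, and $|J|=p^{-j}|\phi''|$ along the curve.

For $t\in p^\rho\Zp$ and $z\in p^\rho\Zp^{n-1}$, write
$$f(t,y(t)+z)=\phi(t)+\tfrac12z^TQ(t,z)z,$$
where $Q$ is symmetric, is a polynomial in $z$ with integral coefficients, and is
congruent to $H'$ modulo $p^\rho$. As $(H')^{-1}Q\equiv1\bmod p^{e+1}$, the
binomial series defines a square root $S$ of this matrix, and $S^TH'S=Q$. The map
$z\mapsto S(t,z)z$ is the identity plus a strict contraction, so it preserves
$p^\rho\Zp^{n-1}$ and its measure. The integral in $z$ is therefore a Gauss
integral for $H'$, which is independent of $t$. By squaring, its modulus is at
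most $p^{-(n-1)m/2+j/2}$. Hence
\begin{equation}\label{red}
|I(B)|\le p^{-(n-1)m/2+j/2}\Big|\int_{p^\rho\Zp}\chi(\phi(t)/p^m)\,dt\Big|.
\end{equation}

If $B^*$ contains a zero of $g$, then Lemma~\ref{one}(b) and
Proposition~\ref{alg}(i) give
$$|I(B)|\lesssim p^{-nm/2}\sum_{c\in B^*}|J(c)|^{-1/2}\lesssim p^{-nm/2+\Delta/4}.$$
There are $O(1)$ such balls, because $\de_2$ is constant on $B^*$, so that each
zero lies in at most $p^{en}$ of these polydiscs. A ball of type zero contains a
zero $c$ of $g$, by Hensel's lemma. The same argument, without the variable $t$,
bounds its contribution by $p^{-nm/2}|J(c)|^{-1/2}$.

It remains to consider the balls of type one for which $B^*$ contains no zero. By
\eqref{red} and Lemma~\ref{one}(a), we have $v(\phi')\ge m-\rho$ on such a ball.
Proposition~\ref{alg}(iii), applied at $(0,y(0))$ with $M=m-\rho$, gives
$$\Delta/4\ge m-2\de-1-e+j.$$
We have $m+j\ge4\de+2$. This is clear if $\de=0$, and otherwise $m\ge4\de+1$ and
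$j\ge1$. It follows that $(m+j)/2\le\Delta/4+e$. Estimating the integral in
\eqref{red} trivially,
$$|I(B)|\lesssim p^{-nm/2+\Delta/4}\,p^{-\rho}.$$
So it suffices to show that $\sum_Bp^{-\rho}\lesssim1$, where the sum is over these
balls.

Put $M_0=2\kappa+e-1$, so that $\de+\rho\le M_0\le m-\rho$ for each of them. The
set
$$\{(t,y(t)+z):t\in p^\rho\Zp,\ H'z\equiv0\bmod p^{M_0}\}$$
lies in $B$ and has measure $p^{-\rho+j-(n-1)M_0}$. On it we have $v(g)\ge M_0$,
and the largest minor of $H$ of order $n-1$ has norm $p^{-j}$. By \eqref{bez}, the
integral of the norm of each such minor over $\{x\in\Zp^n:v(g)\ge M_0\}$ is
$O(p^{-(n-1)M_0})$. Thus $\sum_Bp^{-\rho}\lesssim1$, and \eqref{goal} follows.
\end{proof}

\section{The Real Case}

Let $f$ have coefficients in $[-1,1]$. Let $s_1(x)\le\dots\le s_n(x)$ be the
singular values of $H(x)$, and put $s=s_2$, or $s=1$ if $n=1$. We first translate
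Proposition~\ref{alg}.

\begin{lem}\label{arch}
Let $x\in\R^n$ with $|x|\le2$, and let $A\ge1$ and $0<\eta<1$.
\begin{enumerate}
\item[(i)] If $c$ is a complex zero of $g$ with $|c|\le2$, then
$|\D|\lesssim|J(c)|^2$.
\item[(ii)] If $|g(x)|\le\eta^2$ and $s(x)\le\eta$, then
$|\D|^{1/4}\lesssim\sup_{x+\Lambda_x}|J|$, where
$$\Lambda_x=\{y\in\R^n:|y|\le\eta,\ |H(x)y|\le\eta^2\}.$$
\item[(iii)] If $|g(x)|\le As(x)^2$ and no complex zero of $g$ lies within
$s(x)/A$ of $x$, then $|\D|^{1/4}\lesssim_A|g(x)|\,s_3(x)\cdots s_n(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Otherwise there is a sequence of examples along which the best constant tends to
infinity. It defines data in an ultrapower of $\mathbb{C}$. This field is
algebraically closed, and its bounded elements form a valuation ring $O$.
Orthogonal matrices belong to $GL_n(O)$, so $\de_i=v(s_i)$. In (ii), the valuation
of the supremum is $V(J)$ for the box with weights $\max\{h,2h-\de_i\}$, where
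$h=v(\eta)$. In each case we contradict the corresponding part of
Proposition~\ref{alg}.
\end{proof}

\begin{lem}\label{vol}
For $\eta>0$, the set $E_\eta=\{|x|\le1:|g(x)|\le\eta^2,\ s(x)\le\eta\}$ has
measure $O(\eta^{2n}|\D|^{-1/4})$.
\end{lem}

\begin{proof}
As $|\D|\lesssim1$, we may suppose that $\eta<1$. Take a maximal $\eta$-separated
set of points $x$ in $E_\eta$. By Taylor's formula, the sets $x+C\Lambda_x$ cover
$E_\eta$. The sets $x+\Lambda_x$ have bounded overlap, and $|g|\lesssim\eta^2$ on
them. By Lemma~\ref{arch}(ii) and \eqref{bez},
$$|\D|^{1/4}\sum_x|\Lambda_x|\lesssim\sum_x\int_{x+\Lambda_x}|J|\lesssim\eta^{2n}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
We may suppose that $\la\ge1$. Put $\epsilon=\la^{-1/4}$, and fix a sufficiently
small $\gamma>0$, depending on $n$ and $d$. The function $s$ is Lipschitz on
bounded sets. So we can cover the unit ball by balls $B$, with centre $x_B$ and
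radius $r=\gamma(s(x_B)+\epsilon)$, whose dilates by a factor $200$ have bounded
overlap. We write $\psi=\sum\psi_B$, where $\psi_B$ is supported in $B$ and
$|\partial^\alpha\psi_B|\lesssim_\alpha r^{-|\alpha|}$. Call $B$ \emph{reducible}
if $s(x_B)\ge\epsilon$ and $|g(x_0)|\le r^2$ at some $x_0\in B$.

Let $\psi_0$ be the sum of the $\psi_B$ over the other balls. On its support we
have $s\lesssim\epsilon+|g|^{1/2}$. Integrating by parts $n+1$ times with the
operator $(1-ig\cdot\nabla)/(1+\la|g|^2)$, and then using Lemma~\ref{vol},
\begin{align*}
\Big|\int e^{i\la f}\psi_0\Big|
&\lesssim\int_{\operatorname{supp}\psi_0}(1+|g|/\epsilon^2)^{-n-1}\\
&\lesssim\sum_{k\ge0}4^{-k(n+1)}|E_{C2^k\epsilon}|\lesssim\la^{-n/2}|\D|^{-1/4}.
\end{align*}

Now let $B$ be reducible. Take orthonormal coordinates $(t,y)$, centred at $x_0$,
in which $H(x_0)=h\oplus H'$ with $|h|=s_1(x_0)$. Then
$\|(H')^{-1}\|\le4\gamma/r$. By contraction, the solutions of $\nabla_yf=0$ in the
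complex region $|t|,|y|<100r$ form a holomorphic curve $y=y(t)$, with
$y(t)=O(\gamma r)$. Put $\phi(t)=f(t,y(t))$ and $P=|\det H'|$. Then
$|J|\approx P|\phi''|$ along the curve, and $|\phi'(0)|\lesssim r^2$.

As before, we write $f(t,y(t)+z)=\phi(t)+\frac12z^TQz$, and change variables from
$z$ to $((H')^{-1}Q)^{1/2}z$. The matrix here is holomorphic and equals
$1+O(\gamma)$, so $\psi_B$ becomes another smooth bump at scale $r$. Evaluating the
Gaussian integral in $z$ by Plancherel's theorem,
$$\int e^{i\la f}\psi_B=\la^{-(n-1)/2}P^{-1/2}\int e^{i\la\phi(t)}\beta(t)\,dt,$$
where $\beta$ is supported in $|t|\le2r$, and $|\beta|+r|\beta'|\lesssim1$. The
function $\phi'$ is semialgebraic of bounded complexity, so it has $O(1)$ intervals
of monotonicity. By the first derivative test, for any $\xi>0$,
\begin{equation}\label{first}
\Big|\int e^{i\la\phi}\beta\Big|\lesssim\big|\{|t|\le2r:|\phi'(t)|<\xi\}\big|+(\la\xi)^{-1}.
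\end{equation}

As $R\ne0$, the function $\phi'$ takes each value at most $(d-1)^n$ times in
$|t|<100r$. By Cartwright's theorem \cite[Chapter 2]{ha}, a $\mu$-valent function
$\sum a_it^i$ on the unit disc is bounded by
$C_\mu(1-|t|)^{-2\mu}\max_{i\le\mu}|a_i|$. Hence
$\max_{|t|\le60r}|\phi'|\lesssim\max_{|t|\le r}|\phi'|$. Write
$\phi'=u(t)\prod(t-c_i)$, where the $c_i$ are the zeros in $|t|\le50r$. The maximum
principle gives $\max_{|t|\le50r}|u|\lesssim\max_{|t|\le r}|u|$. By Harnack's
inequality, $|u|$ is comparable to a constant on $|t|\le40r$.

Suppose that $\phi'$ has a zero in $|t|\le4r$. Then for $|t|\le2r$, a nearest zero
$c$ satisfies $|c|\le8r$ and $|\phi'(t)|\gtrsim|\phi''(c)||t-c|$. Let $\theta$ be
the least value of $|\phi''(c)|$ at the zeros with $|c|\le8r$, and take
$\xi=(\theta/\la)^{1/2}$ in \eqref{first}. By Lemma~\ref{arch}(i), the contribution
of $B$ is
$$\lesssim\la^{-n/2}(P\theta)^{-1/2}\lesssim\la^{-n/2}|\D|^{-1/4}.$$
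There are $O(1)$ such balls, since $g$ has $O(1)$ zeros and the dilates have
bounded overlap.

Suppose finally that $\phi'$ has no zero in $|t|\le4r$. Then
$|\phi'|\approx|\phi'(0)|$ on $|t|\le2r$. Lemma~\ref{arch}(iii), applied at
$(0,y(0))$, gives $|\D|^{1/4}\lesssim|\phi'(0)|P/r$. By \eqref{first}, and as
$P\lesssim1$, the contribution of $B$ is
$$\lesssim\la^{-(n+1)/2}P^{-1/2}|\phi'(0)|^{-1}
\lesssim\la^{-n/2}|\D|^{-1/4}\,\frac{\epsilon^2}{r}.$$

To count these balls, consider the real set
$\{|t|\le r,\ |H'(y-y(t))|\le r^2\}$. It lies in a fixed dilate of $B$ and has
measure $\approx r^{2n-1}/P$. On it $|g|\lesssim r^2$, and the largest minor of $H$
of order $n-1$ is $\gtrsim P$ in modulus. By \eqref{bez}, the integral of the
modulus of each such minor over $\{|x|\le2:|g|\le Cr^2\}$ is $O(r^{2n-2})$. So
there are $O(1/r)$ of these balls with radius between $r$ and $2r$. The sum of
$\epsilon^2/r^2$ over dyadic $r\gtrsim\epsilon$ is $O(1)$, and this completes the
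proof.
\end{proof}

\end{document}
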